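# PURELY-NONPERTURBATIVE OPERATORS WITH MIXING: THE RESONANCES OF TWIST-TWO QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** When composite operators mix, a scheme- and scale-independent, or purely-nonperturbative (PNP), version of them need not exist. The obstruction is a resonance, an integer difference between two one-loop exponents. These resonances are determined for the twist-two operators of QCD at all spins, including quark-gluon mixing and total derivatives. With one to six flavors, exactly one gauge-invariant local operator is resonant: the spin-four gluon transversity operator at $n_f=6$. Among moments of parton distributions, for every asymptotically free $n_f$, the only resonance is the singlet helicity first moment, where it reproduces the known axial-anomaly ambiguity.

---

The matrix elements of twist-two operators are the moments of parton distributions and of their off-forward generalizations. They depend on a renormalization scale and scheme, which obscures what they say about a hadron. Ji [1] proposed to use instead their renormalization-group-invariant versions, which he called purely-nonperturbative (PNP) operators. He showed that for a multiplicatively renormalized operator the construction is scheme independent and gives an operator product expansion (OPE) with no factorization scale.

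The most interesting operators mix. Singlet quarks mix with gluons, and between states of different momenta an operator mixes with total derivatives of operators of lower spin. In Ref. [1] mixing is taken to require only matrix notation. The matrix solution of the evolution equation [2], however, has denominators that vanish when two one-loop exponents differ by an integer, as happens for the three-flavor $\Delta S=1$ Hamiltonian [3]. Bochicchio and Becchetti [4] classified such *resonances* through the Poincaré-Dulac theorem, and Rainaldi [5] has studied scheme changes of parton densities in a similar gauge-theoretic language.

Whether resonances actually occur is an arithmetic question about infinitely many pairs of spins. In Yang-Mills theory their absence was first checked for $10^4$ eigenvalues [6]. Scardino then proved it, there and in $\mathcal N=1$ super-Yang-Mills theory, using the primes in the denominators of harmonic numbers [7]. He suggested that the proof extends with minor changes to massless QCD-like theories. In those two theories all exponents are rational. In QCD the singlet exponents contain square roots, and there are two branches whose separation grows without bound.

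In this Letter the question is settled for QCD with up to six flavors, and for forward matrix elements with any asymptotically free number of flavors. Six-flavor QCD turns out to be resonant. We first give the definition of PNP operators with mixing and state the classification. The proof then treats the operators without quark-gluon mixing, singlet operators of equal spin, and singlet operators of different spins. Some comments on the exceptions close the Letter.

Let $a=\alpha_s/4\pi$, with $\mu^2 da/d\mu^2=-\beta_0a^2+\dots$ in a mass-independent scheme. Let the column $\mathbf O$ contain the conformal operators of spin $N$ with given quantum numbers, together with the total derivatives of those of spin $M<N$. Charge conjugation makes $d=N-M$ even. For forward matrix elements the total derivatives are dropped. The equation $\mu^2d\mathbf O/d\mu^2=-(\gamma_0a+\dots)\mathbf O$ becomes

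$$a\frac{d\mathbf O}{da}=(R_0+R_1a+\dots)\,\mathbf O,\qquad R_0=\gamma_0/\beta_0 . \tag{1}$$

Perturbation series are assumed to be asymptotic, not convergent. The matrix $R_0$ does not connect different spins [8], and it is diagonalizable with real eigenvalues.

Take a left eigenvector $w_0$ of spin $N$ with eigenvalue $\lambda$. We call it *resonant* if $\lambda-j$ is an eigenvalue of $R_0$ for some positive integer $j$. The following construction is essentially that of Refs. [2,4]. For $w(a)=\sum_j w_ja^j$, the combination $a^{-\lambda}w\mathbf O$ is scale independent if

$$w_j\,(R_0+j-\lambda)=-\sum_{i=1}^{j}w_{j-i}R_i . \tag{2}$$

Without resonance this has a unique solution. Truncate it at an order $m\ge\lambda-\lambda_{\min}$, where $\lambda_{\min}$ is the lowest eigenvalue, and define

$$\hat O^{\rm pnp}=\lim_{\mu\to\infty}a^{-\lambda}\,w^{[m]}(a)\,\mathbf O(\mu). \tag{3}$$

By Eq. (1), $\mathbf O=O(a^{\lambda_{\min}})$. The $a$-derivative of the expression in Eq. (3) is therefore bounded, and the limit exists.

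Now change the scheme by $\tilde{\mathbf O}=z(a)\mathbf O$ and $\tilde a=a(1+O(a))$, where $z=1+O(a)$ is a power series. The series $(\tilde a/a)^\lambda wz^{-1}$ solves the new recursion, so by uniqueness it equals $\tilde w$. Truncation errors vanish in the limit, and $\hat O^{\rm pnp}$ is unchanged. If no operator in an OPE is resonant, Eq. (3) can be inverted to give

$$A(Q)=\sum_\alpha a(Q)^{\lambda_\alpha}\big[c_{\alpha0}+c_{\alpha1}a(Q)+\dots\big]\,\langle\hat O^{\rm pnp}_\alpha\rangle , \tag{4}$$

where the coefficient functions and the matrix elements are separately scheme independent.

At a resonance no prescription can achieve this. It suffices for us to consider two operators, with eigenvalues $\lambda$ and $\lambda-j$. The lower one has a row series $w_-$ and an invariant $\hat O_-^{\rm pnp}$. Since $\lambda$ is the top eigenvalue, Eq. (1) also has a column solution $a^\lambda v(a)$ with $v$ a power series. For any constant $c$,

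$$\tilde{\mathbf O}=(1+c\,a^jv\,w_-)\,\mathbf O=\mathbf O+c\,a^\lambda v\,\hat O_-^{\rm pnp} \tag{5}$$

is a change of scheme that leaves Eq. (1) unchanged. Any invariant $V(a)\mathbf O$ built from the renormalization-group functions shifts by $c\,(a^\lambda Vv)\hat O_-^{\rm pnp}$. It is scheme independent only if $Vv=0$, that is, only if it is a multiple of $\hat O_-^{\rm pnp}$.

We now specialize to three colors. Write $\lambda=E/b$, where $b=3\beta_0=33-2n_f$. A resonance means that

$$k=E(N)-E'(M)\quad\text{is a positive multiple of } b,\qquad M\le N. \tag{6}$$

With $S_N=\sum_{m=1}^N1/m$ and $J=N(N+1)$, define

$$F_N=16S_N-12-\frac8J,\qquad G_N=36S_N-\frac{72}J-\frac{216\,\sigma}{J(J-2)} , \tag{7}$$

where $\sigma=1$ for even $N$ and $\sigma=0$ for odd $N$. The standard one-loop anomalous dimensions [8] give:

- $E=F_N$ for chiral-even quark operators that do not mix with gluons;
- $E=16S_N-12$ for quark transversity;
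- $E=36S_N-b$ for gluon transversity, with $N$ even.

For the singlet operators, unpolarized ($N$ even) and polarized ($N$ odd), the eigenvalues $E_+>E_-$ solve

$$(E-F_N)(E-G_N+b)=P_N,\qquad P_N=48n_f\times\begin{cases}(J+2)^2/[J^2(J-2)], & N\text{ even},\\ (J-2)/J^2,&N\text{ odd}.\end{cases} \tag{8}$$

At $N=1$ we include the gluon helicity $\Delta G$, although it is not a gauge-invariant local operator.

The main result is the following.

**Theorem.** *Let $1\le n_f\le16$.*

*(i) Outside the quark-gluon singlet families, the only resonance is gluon transversity with $(N,M)=(4,2)$. It occurs exactly for $n_f=6,13,15,16$.*

*(ii) Between singlet operators of equal spin, the only resonance is at $N=1$. It occurs for every $n_f$.*

*(iii) Between singlet operators of spins $N>M$ there is no resonance if $N>800$, and none at all if $n_f\le6$.*

Thus for $n_f\le5$ every gauge-invariant local twist-two operator has a unique PNP version, and Eq. (4) holds for both forward and off-forward matrix elements. For $n_f=6$ there is exactly one exception.

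Part (i) follows by the classical method used in Ref. [7]. Among $\ell\ge2$ consecutive positive integers, some prime divides exactly one. If the first integer exceeds $\ell$, Sylvester's theorem [9] gives such a prime greater than $\ell$. Otherwise, by Bertrand's postulate, the largest prime not exceeding the last integer will do.

The difference $F_N-F_M$ is a sum of $1/m$ over $M\le m\le N+1$ with coefficients 8 or 16. The prime just described is odd, so the sum is not an integer. The same holds for $16(S_N-S_M)$. For $36(S_N-S_M)$ with $d\ge4$, the prime is at least 5, with the same conclusion.

For gluon transversity with $d=2$, the sum $36/(M+1)+36/(M+2)$ is an integer only if both denominators divide 36. For even $M$ this forces $M=2$ and $k=21$. The divisors $b=21,7,3,1$ give the four values of $n_f$ in (i).

For the singlet operators, let $v_p$ be any extension of the $p$-adic valuation to algebraic numbers. For $N\ge7$, let $p=p_N$ be the largest prime not exceeding $N-2$. Then $p\ge5$ and $2p\ge N+2$, with equality in the latter only for $N=8,12$. This is checked directly for $N\le31$. Beyond that it follows from the existence of a prime in $(x,6x/5)$ for $x\ge25$ [10].

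For even $N$,

$$G_N=36\Big[S_N-\frac1{N-1}+\frac1N-\frac1{N+1}+\frac1{N+2}\Big].$$

Hence, modulo $p$ and for either parity of $N$,

$$pF_N\equiv16,\qquad pG_N\equiv36,\qquad v_p(P_N)\ge0 . \tag{9}$$

For $N=8,12$ the last two statements become $pG_N\equiv54$ and $v_p(P_N)\ge-1$.

In every case one factor on the left of Eq. (8) has valuation at least $-1/2$, so both eigenvalues have $v_p(E)=-1$. If $M\le p-2$, the coefficients of Eq. (8) at spin $M$ are $p$-integral, and so are its roots. Then $k$ cannot be an integer. A resonance with $N\ge7$ therefore requires

$$M\ge p_N-1 . \tag{10}$$

To prove (ii), set $X_N=G_N-b-F_N$, so that $(E_+-E_-)^2=X_N^2+4P_N$. We show that this is not an integer for $N\ge2$.

- For $N\ge8$, we have $pX_N\equiv20$ with $p\ge7$, except that $pX_N\equiv38$ for $N=8,12$, where $p=5,7$. So $v_p(X_N^2+4P_N)=-2$.
- For $N=2,\dots,6$, the values of $X_N+b$ are $\frac{67}3,\frac{130}3,\frac{748}{15},\frac{833}{15},\frac{12463}{210}$, while $v_3(P_N)\ge-1$. So $v_3(X_N^2+4P_N)=-2$.
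- For $N=7$, $49(X_7^2+4P_7)=(208+14n_f)^2+162n_f\equiv46+8n_f\pmod{49}$. This vanishes only for $n_f\equiv31\pmod{49}$.

At $N=1$ the eigenvalues are $0$ and $-b$, which is a resonance. This proves (ii).

Part (iii) is harder, because $E_+(N)-E_-(M)$ grows like $20\ln N$ even for neighboring spins, where no prime separates $M$ from $N$. We use instead the many primes that the two spins have in common.

The gap after a prime $p$ is at most $6,8,14,18,22,34$ for $p<89,113,523,887,1327,9551$, respectively. It is at most $p/(2\ln^2p)$ for $p\ge3275$ [11]. If $p'$ is the prime after $p=p_N$, then $N\le p'+1$, and Eq. (10) gives

$$d\le p'-p+2,\qquad \frac dN\le\frac{p'-p+2}{p'+1}. \tag{11}$$

Suppose that Eq. (6) holds with $N>800$ and $M<N$. Then $d\le N/37$. Since $36\ln(37/36)<0.99$, both $F_N-F_M$ and $G_N-G_M$ lie strictly between 0 and 1. The rational numbers

$$A=F_N-F_M-k,\qquad B=G_N-G_M-k$$

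are therefore nonzero and smaller than $k$ in modulus. Also $k<G_N<36(1+\ln N)$. If $L$ is the least common multiple of the $\ell=d+4$ integers $M-1,\dots,N+2$, then $LA$ and $LB$ are integers.

Put $x=E-F_N$ and $y=E-G_N+b$. Equation (8) at the two spins reads

$$xy=P_N,\qquad (x+A)(y+B)=P_M . \tag{12}$$

Let $r$ be any prime with $N/2+1<r\le M-2$. It does not divide $L$, so $A$, $B$, $P_N$ and $P_M$ are $r$-integral. As in Eq. (9), $v_r(x-y)=v_r(X_N)=-1$.

One of $x,y$ thus has valuation $-1$, and the other has valuation at least 1. If $v_r(x)=-1$, then $v_r(x+A)=-1$, so $v_r(y+B)\ge1$ and hence $v_r(B)\ge1$. In the other case $v_r(A)\ge1$. Every such prime divides the nonzero integer $L^2AB$, and therefore

$$\theta(M-2)-\theta(N/2+1)\le2\ln L+2\ln k , \tag{13}$$

where $\theta(t)=\sum_{r\le t}\ln r$, summed over primes.

A prime power larger than $\ell$ that divides one of the $\ell$ integers contributes a factor of that prime to $\binom{N+2}{\ell}$, by Legendre's formula. Hence $L$ divides $\binom{N+2}{\ell}\,{\rm lcm}(1,\dots,\ell)$. Since ${\rm lcm}(1,\dots,\ell)<3^\ell$ [12], we have $L<[3e(N+2)/\ell]^\ell$. With $\ell\le N/31$, the right side of Eq. (13) is less than $(0.358+0.015)N$.

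On the other hand, $\theta(t)<1.01624\,t$ for $t>0$, and $\theta(t)>t\,[1-1/(2\ln t)]$ for $t\ge563$ [12]. Since $M-2>0.97N$, the left side exceeds $(0.896-0.510)N=0.386N$. This contradiction excludes $N>800$.

It remains to treat $N\le800$ for $n_f\le6$, where $b\in\{21,23,25,27,29,31\}$. For $N\ge3$ write

$$E_+=G_N-b+\epsilon_N,\qquad E_-=F_N-\epsilon_N,\qquad \epsilon_N=\frac{2P_N}{X_N+\sqrt{X_N^2+4P_N}} . \tag{14}$$

Because $G_N-F_N>33$, the ratio $P_N/X_N$ increases with $n_f$. Thus $0<\epsilon_N<\bar\epsilon_N$, where $\bar\epsilon_N$ is that ratio at $n_f=6$. A resonance between $E_+(N)$ and $E_-(M)$, with $M\ge3$, requires that

$$K=G_N-F_M+\epsilon_N+\epsilon_M \tag{15}$$

be a multiple of $b$.

*Table I. Low spins. The last row is rounded up.*

| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $F_N$ | 16.667 | 20.933 | 24.267 | 27.010 | 29.343 | 31.375 | 33.175 | 34.791 | 36.257 | 37.600 |
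| $G_N$ | 60.000 | 70.800 | 79.800 | 86.357 | 92.057 | 96.800 | 101.043 | 104.770 | 108.170 | 111.245 |
| $\bar\epsilon_N$ | 0.90 | 0.68 | 0.26 | 0.21 | 0.12 | 0.10 | 0.07 | 0.06 | 0.05 | 0.04 |

First let $N\le12$. Equation (10) leaves the pairs with $N\le6$, those with $N=7,8$ and $M\ge4$, and those with $9\le N\le12$ and $M\ge6$. The possible positive multiples of $b$ below 88 are

$$21,23,25,27,29,31,42,46,50,54,58,62,63,69,75,81,84,87 .$$

The eigenvalues at $M=1$ are $0$ and $-b$, and those at $M=2$ are $0$ and $131/3-b$. For $M\le2$ we must therefore test $G_N+\epsilon_N$ and $F_N-\epsilon_N$ with $3\le N\le6$, and $G_N+\epsilon_N-131/3$ with $N=4,6$. The remaining difference, $E_-(N)-E_+(2)$, is less than $b$.

For $M\ge3$, Table I gives $E_-(N)-E_\pm(M)<12$. It also gives $E_+(N)-E_+(M)<21$, except for $(8,4)$ and $(12,6)$, where this difference lies in $(25.3,26.1)$ and $(24.6,24.95)$. Only $K$ is left to test.

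Table I confines each tested quantity to a short interval, and only two of these intervals contain a number on the list.

- $F_6-\epsilon_6=27$ would need $n_f=3$ and $\epsilon_6<0.01$. At that $n_f$, $\epsilon_6>0.12$.
- $K=75$ for $(11,9)$ would need $n_f=4$ and $\epsilon_9+\epsilon_{11}<0.01$. At that $n_f$, $\epsilon_9>0.04$.

Now let $13\le N\le800$. Equation (10) gives $M\ge10$ and $M\ge2N/3$, directly for $N\le31$ and by Ref. [10] beyond. For spins of at least 10, $P_N<305/J$ and $X_N>48.9$, so $\epsilon_N<6.3/J$. All differences other than $E_+(N)-E_-(M)$ are then below $36\ln(3/2)+1<b$. So again only Eq. (15) matters.

Write $S_N=\ln(N+\frac12)+\gamma_E+\delta_N$, where $0<\delta_N<1/(24N^2)$ [13], and define

$$h_d(t)=36\ln(t+\tfrac12)-16\ln(t-d+\tfrac12)+12+20\gamma_E .$$

With $J'=M(M+1)$,

$$h_d(N)-K=\frac{72}J+\frac{216\sigma}{J(J-2)}-\frac8{J'}-36\delta_N+16\delta_M-\epsilon_N-\epsilon_M .$$

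Using $1<J/J'\le9/4$, we obtain

$$30<J\,[h_d(N)-K]<66 . \tag{16}$$

For $t\ge3d-\frac12$ one has $h_d'(t)\ge12/(t+\frac12)$. Since $N\ge3d$, Eq. (16) implies that $h_d(\nu)=K$ has a unique root $\nu$ in that range, and that

$$0<N-\nu<5.5/N . \tag{17}$$

By Eq. (11), $d\le8,10,16,20$ for $N\le89,113,523,800$, respectively. It follows that $77<K<158$, which leaves nineteen multiples of the six values of $b$. Table II lists all roots compatible with these restrictions. Each entry can be checked by substitution into $h_d$.

*Table II. Roots of $h_d(\nu)=K$. A blank means that the restrictions on $d$ and $\nu$ cannot be met.*

| $K$ | $d=2$ | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|
| 81 | 15.38 | **12.78** | | | | | | | | |
| 84 | 18.28 | **15.94** | | | | | | | | |
| 87 | 21.63 | 19.46 | | | | | | | | |
| 92 | 28.45 | 26.46 | **23.98** | | | | | | | |
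| 93 | 30.03 | 28.06 | 25.66 | | | | | | | |
| 100 | 43.56 | 41.73 | 39.68 | 37.31 | | | | | | |
| 105 | 56.57 | 54.80 | 52.88 | 50.77 | | | | | | |
| 108 | 66.08 | 64.33 | 62.47 | 60.46 | | | | | | |
| 115 | 94.68 | **92.98** | 91.21 | 89.35 | | | | | | |
| 116 | 99.65 | **97.96** | 96.19 | 94.35 | 92.42 | | | | | |
| 124 | 149.71 | 148.05 | 146.35 | 144.60 | 142.80 | 140.94 | 139.02 | 137.03 | | |
| 125 | 157.50 | 155.84 | 154.14 | 152.40 | 150.61 | 148.77 | 146.87 | 144.91 | | |
| 126 | 165.68 | 164.03 | 162.34 | 160.60 | 158.82 | **156.99** | 155.11 | 153.17 | | |
| 135 | 261.05 | 259.42 | 257.76 | 256.08 | 254.37 | 252.64 | 250.87 | 249.08 | | |
| 138 | 303.65 | 302.02 | 300.37 | 298.70 | 297.01 | 295.29 | 293.55 | 291.79 | | |
| 145 | 431.78 | 430.16 | 428.53 | 426.88 | 425.21 | 423.54 | 421.84 | 420.13 | | |
| 147 | 477.41 | 475.80 | 474.16 | 472.52 | 470.86 | 469.19 | 467.51 | 465.81 | | |
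| 150 | 555.02 | 553.40 | 551.77 | 550.14 | 548.49 | 546.83 | 545.16 | 543.47 | 541.78 | 540.07 |
| 155 | 713.25 | 711.64 | 710.02 | 708.39 | 706.76 | 705.11 | 703.45 | 701.79 | 700.12 | 698.44 |

Only the six bold entries satisfy Eq. (17) with an integer $N$. Two of them, $(N,M)=(13,9)$ and $(157,145)$, violate Eq. (10), since $p_N=11$ and $151$. The other four are $(16,12)$, $(24,18)$, $(93,89)$ and $(98,94)$. For these, $J[h_d(N)-K]$ equals $14.6$, $7.3$, $27.2$ and $84.9$, each in violation of Eq. (16). This completes the proof.

We end with several remarks on the exceptions and on the scope of the theorem.

1) At $n_f=6$ the gluon transversity exponents are $\lambda_4=18/7$ and $\lambda_2=11/7$. This resonance produces a logarithm at two loops. The off-diagonal anomalous dimension was obtained by Belitsky and Müller [14]. In their notation and normalization, their Eqs. (14) and (19)–(21) give $d_{31}=-5/14$ and $g^T_{31}=5/2$, so that

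$$\gamma^{T(1)}_{31}=7\left(\frac{45}7+\frac52\right)=\frac{125}2 .$$

This multiplies $2a^2$ in the evolution equation, so the off-diagonal entry of $R_1$ is $125/7$, and Eq. (2) has no solution at $j=1$. If $O_2'$ denotes the second total derivative of the spin-two operator,

$$a^{-18/7}O_4(\mu)=\frac{125}7\,\hat O_2'^{\,\rm pnp}\ln a+O(1). \tag{18}$$

A scheme change $z=1+z_1a+\dots$ adds $z_1+[z_1,R_0]$ to $R_1$. The relevant entry of this addition is proportional to $1+\lambda_2-\lambda_4=0$. No scheme, therefore, diagonalizes the evolution, and the conclusion of Ref. [7] fails in six-flavor QCD. Subtracting the logarithm leaves a constant, but Eq. (5) shifts that constant at will.

2) At $N=1$ the nonresonant invariant is $a(\Delta G+4\Delta\Sigma/\beta_0+\dots)$, the PNP gluon helicity of Ref. [1] up to normalization. Equation (5) adds an arbitrary multiple of it to the quark helicity $\Delta\Sigma$. This is the well-known anomaly ambiguity [15], which does not fade at high scales. It can be fixed by identifying $\Delta\Sigma$ with the gauge-invariant axial current. The theorem shows that no other twist-two moment of a parton distribution has an ambiguity of this kind.

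3) The result depends on the number of colors. At $N=2$ the nonzero singlet exponent is $(8C_F+2n_f)/(11N_c-2n_f)$. It is never an integer for $N_c=3$, but it equals 1 for SU(2) with four flavors. In that theory the PNP gluon momentum fraction would have no scheme-independent meaning. Even for $N_c=3$, its numerical value depends, as in Ref. [1], on the constant normalization chosen for $a$ in Eq. (3).

4) For $7\le n_f\le16$, the finitely many singlet pairs with $M<N\le800$ that satisfy Eq. (10) are not decided here. Higher twist is not treated. Finally, the theorem concerns integer spins. Since $E_+-E_-$ grows like $20\ln N$, it crosses multiples of $b$ at infinitely many non-integer $N$. We therefore do not claim that the singlet PNP moments are the moments of a function of $x$.

---

[1] X. Ji, *Purely-nonperturbative composite operators and parton distributions*, U. of MD PP#97-103 (1997).

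[2] A. J. Buras, Rev. Mod. Phys. **52**, 199 (1980); M. Papinutto, C. Pena and D. Preti, arXiv:1612.06461.

[3] D. H. Adams and W. Lee, arXiv:0710.1926.

[4] M. Bochicchio, Eur. Phys. J. C **81**, 749 (2021); M. Becchetti and M. Bochicchio, Eur. Phys. J. C **82**, 866 (2022).

[5] T. Rainaldi, arXiv:2609.18627.

[6] M. Bochicchio, M. Papinutto and F. Scardino, Phys. Rev. D **108**, 054023 (2023).

[7] F. Scardino, arXiv:2410.15366; arXiv:2510.00727.

[8] D. J. Gross and F. Wilczek, Phys. Rev. D **9**, 980 (1974); G. Altarelli and G. Parisi, Nucl. Phys. **B126**, 298 (1977); X. Artru and M. Mekhfi, Z. Phys. C **45**, 669 (1990). For the conformal basis, see V. M. Braun, G. P. Korchemsky and D. Müller, Prog. Part. Nucl. Phys. **51**, 311 (2003).

[9] P. Erdős, J. London Math. Soc. **9**, 282 (1934).

[10] J. Nagura, Proc. Japan Acad. **28**, 177 (1952).

[11] J. Young and A. Potler, Math. Comp. **52**, 221 (1989); P. Dusart, thesis, Université de Limoges (1998).

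[12] D. Hanson, Canad. Math. Bull. **15**, 33 (1972); J. B. Rosser and L. Schoenfeld, Illinois J. Math. **6**, 64 (1962).

[13] D. W. DeTemple, Amer. Math. Monthly **100**, 468 (1993).

[14] A. V. Belitsky and D. Müller, *Off-forward gluonometry*, hep-ph/0005028.

[15] G. Altarelli and G. G. Ross, Phys. Lett. B **212**, 391 (1988); R. D. Carlitz, J. C. Collins and A. H. Mueller, Phys. Lett. B **214**, 229 (1988); R. D. Ball, S. Forte and G. Ridolfi, hep-ph/9510449.
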